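# Perfect anonymity at a cost independent of route length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Venkitasubramaniam, He and Tong hide routes from a timing eavesdropper by giving relays independent Poisson schedules. Their throughput–anonymity theorem loses a fixed fraction of the traffic at every such relay. We show, in their model, that these losses need not accumulate. With per-hop deadline Δ, perfect anonymity costs at most 5.4/Δ in rate per route, in every network. On long routes the constant cannot be lowered below 2. In layered networks with node capacities at least C, the relative cost is O(log(CΔ)/(CΔ)), whatever the number and length of the routes. We also find three exact capacities: that of a multihop route with an end-to-end deadline, the rate region of a multi-source relay, and that of a multihop route with a mean-delay constraint.

## 1. Model and previous results

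We use the model of [1], and the theorem numbers of its arXiv version.

A *session* S is a random set of routes in a finite directed graph. We list a route by its distinct transmitting nodes (v₀,…,v_h): a source and h relays. Node v transmits at the epochs of a *schedule* Y_v, whose rate is at most C_v. A delivered *packet* is a tuple of epochs z_j ∈ Y_{v_j} with

$$0\le z_j-z_{j-1}\le\Delta\qquad(1\le j\le h).\tag{1}$$

Different packets use different epochs, and unused epochs carry dummies. The rate of a route is its asymptotic number of packets per unit time. We include limits of achievable rates among the achievable rates.

The eavesdropper sees Y = (Y_v). A scheme has *anonymity* α if H(S|Y) ≥ αH(S).

A vector (λ_i) of route rates is *feasible* if the load ρ_v, the sum of the rates of the routes through v, is at most C_v for every v. Let R₀ be the expectation over S of the largest feasible sum rate. This is the throughput without an anonymity requirement.

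A relay is *visible* if it forwards each transmission at once. It is *covert* if it follows its own independent Poisson schedule. Like [1], we do not use network-wide synchronized schedules [6].

**Previous results.**

- The main theorem of [1], Theorem 5, chooses the covert relays at random and runs greedy matching [5] at each of them. It achieves R₀ − 𝒟((1−α)H(S)), where 𝒟 is a distortion–rate function. The distortion is the loss accumulated at the covert relays.
- Theorem 1 of [1] gives the capacity for one source and one covert relay. Marano, Matta, He and Tong [4] extended the two-node analysis to renewal schedules.
- For longer routes, He and Tong [3] give an optimal matching algorithm. The bounds in [2,3] show that, at low transmission rates, the capacity decays exponentially in the route length.
- For two sources and one relay, Theorem 2 of [1] gives inner and outer bounds and leaves the region open.
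- For one relay with mean delay d, Theorem 3 of [1] gives an achievable rate. At equal rates C, it loses the fraction 1/(1+2Cd).

I know of no earlier determination of the order of the loss on long routes, and of no earlier multihop capacity formula for this model.

## 2. New results

A session is *layered* if its nodes have integer levels that increase by one along every hop of every route. The switching network of [1] is an example.

**Theorem 1 (throughput and anonymity).** Let every node v of the network use an independent Poisson schedule of rate C_v, so that Y is independent of S. Fix a session and a feasible vector (λ_i).

(a) The rates (λ_i − 5.4/Δ)₊ are simultaneously achievable.

(b) Suppose the session is layered. Put C = min_v C_v and assume CΔ ≥ 1. Then the rates (1−ε)₊λ_i are simultaneously achievable, where

$$\varepsilon=\frac{1+4\ln(2C\Delta)}{C\Delta}.$$

Consequently, for every α ∈ [0,1], the throughput

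$$R_0-\frac{5.4\,\alpha\,\mathbb E|S|}{\Delta}$$

is achievable with anonymity α. If (b) applies to every session, so is (1−αε)R₀.

The next theorem shows that (a) has the right order, and separates it from Theorem 5 of [1]. Let r_h be the capacity of one route with h covert relays, all schedules having rate C. It is nonincreasing in h. Call its limit r_∞.

The *ladder* has two sources followed by h layers of two relays. Each last-layer relay has a fixed destination. Two disjoint routes traverse the ladder, and on entering each layer they go straight or cross according to an independent fair bit. All capacities are C, so R₀ = 2C. Sources and covert relays run at rate C. Let R_h(α) be the best throughput with anonymity α, over all random session-dependent choices of covert relays and all relaying strategies.

**Theorem 2 (sharpness).**

(a) We have C − 5.4/Δ ≤ r_∞ ≤ (C − 2/Δ)₊. For sufficiently large CΔ, the constant 5.4 can be replaced by 3.5.

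(b) On the ladder,

$$\lim_{h\to\infty}R_h(\alpha)=2C-2\alpha(C-r_\infty).$$

The scheme of [1, Theorem 5] achieves at most 2C(1−α) + 2Cα(1−e^{−CΔ})^h.

Thus on long ladders the earlier scheme loses at least 2αC in the limit. The optimal loss lies between 4α/Δ and 10.8α/Δ whenever CΔ ≥ 2.

For the last two theorems, let a route have independent Poisson schedules Y₀,…,Y_h of arbitrary positive rates c₀,…,c_h, with h ≥ 1. Packets are now increasing tuples z₀ ≤ … ≤ z_h, and we constrain their *delay* z_h − z₀. For h = 1 these are exactly the problems of [1].

**Theorem 3 (hard deadline).**

(a) Let f and F be the density and distribution function of a sum of independent exponential variables of rates c₀,…,c_h. If every delay must be at most D, the capacity is the hazard rate

$$\frac{f(D)}{1-F(D)}.$$

For equal rates C, this is

$$C\,\frac{(CD)^h/h!}{\sum_{j=0}^h (CD)^j/j!}.$$

(b) Let k sources of rates C₁,…,C_k share one relay of rate C_B with deadline Δ, all schedules being independent Poisson. Let g(c) be the value in (a) for the rates (c,C_B) and D = Δ. The capacity region consists of the nonnegative vectors with

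$$\sum_{i\in A}\lambda_i\le g\Big(\sum_{i\in A}C_i\Big)\qquad\text{for all nonempty }A\subseteq\{1,\dots,k\}.$$

The case h = 1 of (a) is Theorem 1 of [1]. The case k = 2 of (b) shows that the outer bound in its Theorem 2 is the exact region.

Let J(s,t) be the largest number of disjoint increasing tuples inside (s,t], and put m(θ) = 𝔼J(0,θ). Equivalently, m(θ) is the mean number of departures by time θ from h initially empty queues in tandem, with arrival rate c₀ and service rates c₁,…,c_h.

**Theorem 4 (mean delay).** If the mean delay of delivered packets must be at most d > 0, the capacity is

$$\inf_{\theta>d}\frac{m(\theta)}{\theta-d}.$$

For h = 1 it is achieved by last-in-first-out (LIFO) service with a timeout. If also c₀ = c₁ = C, the optimal lost fraction is (1+o(1))/(πCd) as Cd → ∞. This is asymptotically smaller than the loss in [1] by the factor π/2.

**Scope.** Definitions 2–4 of [1] allow the relaying strategy to depend on the whole realization of the schedules. Except for the LIFO rule, our strategies use this freedom, whereas the algorithms of [1] are causal. The schedules do not depend on the data, so they can be drawn in advance. On long routes some knowledge of downstream schedules is necessary, as the end of Section 7 shows. On short routes, Theorem 5 of [1] can be numerically better than Theorem 1, and one may use whichever is larger.

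**Conventions.** Put δ = Δ/2. We extend Poisson schedules to the whole line, but send packets only at positive times. We write Y(a,b] for the number of points in (a,b], and next_v(t) for the first point of Y_v strictly after t.

Suppose a rule selects disjoint packets inside (0,T], with expected number n_i on route i. Repeating it on consecutive blocks achieves the rates n_i/T almost surely. We call this a *block scheme*.

Sorting each coordinate of a finite family of packets on a route preserves the deadlines and the total delay. Packets can therefore be kept in order, as [1] requires.

## 3. Proof of Theorem 1(a)

We construct packets from the level sets of a minimum over dual paths, in the spirit of Lipschitz percolation [7]. Two lemmas are needed. The first is a queueing form of an exponential bound that follows from an identity of Rains. Its proof adapts the change of measure in [9].

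**Lemma 5.** Let N₁,…,N_n be independent Poisson processes of rate c, and set

$$M_n(t)=\min_{0=t_0\le\dots\le t_n=t}\ \sum_{i=1}^n N_i(t_{i-1},t_i].$$

For 0 < μ < ν < c, put q = μ/ν and β = (c−μ)/(c−ν). Then

$$\mathbb E\,q^{M_n(t)}\le\beta^n e^{-(\nu-\mu)t}.$$

*Proof.* Use the N_i as the service epochs of n queues in tandem. Take independent initial lengths with P(Q_i ≥ k) = (μ/c)^k. Feed the system with an independent Poisson process A of rate ν.

Fix t₀,…,t_n, and consider a customer who arrives after 0 and leaves by t. Take the first i for which its service at queue i occurs by time t_i. That service lies in (t_{i−1},t_i]. So there are at most M_n(t) such customers, and

$$M_n(t)\ge A(0,t]-\sum_iQ_i(t).$$

The factor q^{A(0,t]}e^{(ν−μ)t} is the likelihood ratio that changes the arrival rate on (0,t] to μ. At arrival rate μ, the initial product-geometric law is stationary by Jackson's theorem. Under that law 𝔼q^{−Q_i} = β. Since q < 1, the bound follows. ∎

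The second lemma is a form of the van den Berg–Kesten inequality [8].

**Lemma 6.** Let (ξ_e) be a countable family of independent nonnegative integer variables. Let (ξ_e^0),…,(ξ_e^n) be independent copies of this family. Let 𝓕 be a countable collection of tuples (A₀,…,A_n) of pairwise disjoint finite index sets. Then

$$\min_{\mathcal F}\sum_i\sum_{e\in A_i}\xi_e\quad\text{stochastically dominates}\quad\min_{\mathcal F}\sum_i\sum_{e\in A_i}\xi_e^i .$$

*Proof.* By monotone limits we may assume 𝓕 is finite. Replace ξ_e by its copies, one index e at a time, and condition on all other variables. By disjointness, the minimum changes from min(b, min_i(b_i+ξ_e)) to min(b, min_i(b_i+ξ_e^i)), for some constants b, b_i ∈ [0,∞]. Let l minimize b_i. The second expression is at most min(b, b_l+ξ_e^l), which has the law of the first. ∎

**Proposition 7.** Suppose 0 < μ < ν < c and 2βe^{−(ν−μ)δ} < 1. A route of any length with independent rate-c Poisson schedules achieves the rate (ν−μ)/ln(ν/μ) under (1).

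*Proof.* Translate Y_j by −jδ. Constraint (1) becomes |z_j − z_{j−1}| ≤ δ. Put η = δ/L and δ′ = δ−η, where the integer L is so large that 2βe^{−(ν−μ)δ′} < 1.

For t ∈ ηℤ, a *chain to* (j,t) is a sequence (j_i,a_i,b_i), 0 ≤ i ≤ n. Here j_i ∈ {0,…,h}, the numbers a_i ≤ b_i lie in ηℤ, and

$$a_0\le0,\qquad |j_i-j_{i-1}|=1,\qquad a_i\le b_{i-1}-\delta',\qquad j_n=j,\qquad b_n\ge t .$$

Its cost is Σ_i Y_{j_i}(a_i,b_i]. Let Φ_j(t) be the least cost of a chain to (j,t).

*Step 1: constructing packets.* The function Φ_j is nondecreasing and vanishes for t ≤ 0. Extending the last interval of a chain, or appending an empty interval, gives

$$\Phi_j(t)-\Phi_j(t-\eta)\le Y_j(t-\eta,t],\qquad \Phi_{j\pm1}(t-\delta')\le\Phi_j(t).\tag{2}$$

Fix a grid time t > 0. For 1 ≤ k ≤ Φ₀(t), let u_j(k) be the first grid time at which Φ_j ≥ k. By the second inequality in (2), these times are finite and |u_j(k) − u_{j−1}(k)| ≤ δ′. By the first, we can give each k its own point of Y_j in (u_j(k)−η, u_j(k)].

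The points given to k at adjacent nodes differ by at most δ′+η = δ. Undoing the translation gives Φ₀(t) disjoint packets inside (0,t+hΔ].

*Step 2: bounding Φ₀(t).* Among cheapest chains to (0,t), take one with the fewest terms. Its intervals at any one node are pairwise disjoint. Indeed, suppose terms i < l have the same node and intersecting intervals. Then terms i,…,l can be replaced by the union of those two intervals, at no greater cost.

There are at most 2ⁿ words (j₀,…,j_n) ending at 0. Fix one, and minimize the cost over chains with this word and with disjoint intervals at each node. Apply Lemma 6 to the numbers of points in grid cells. The minimum stochastically dominates the corresponding minimum in which each term has its own independent Poisson process.

In that independent model, translate the i-th process and interval by iδ′, obtaining (a′_i,b′_i]. Then a′₀ ≤ 0, a′_i ≤ b′_{i−1}, and b′_n ≥ T := t+nδ′. Define

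$$t_0=0,\qquad t_{i+1}=\min\{T,\max(t_i,b_i')\}.$$

We have t_{n+1} = T and (t_i,t_{i+1}] ⊆ (a′_i,b′_i]. So the cost is at least M_{n+1}(t+nδ′).

Sum over words and apply Lemma 5:

$$\mathbb E\,q^{\Phi_0(t)}\le \beta e^{-(\nu-\mu)t}\sum_{n\ge0}\big(2\beta e^{-(\nu-\mu)\delta'}\big)^n .$$

The series converges. Jensen's inequality gives

$$\mathbb E\,\Phi_0(t)\ge\frac{\nu-\mu}{\ln(\nu/\mu)}\,t-O(1).$$

Block schemes with t → ∞ finish the proof. ∎

Now take ν = c − a/δ and μ = c − b/δ, with 0 < a < b < cδ. The hypothesis of Proposition 7 becomes 2b/a < e^{b−a}.

It holds for (a,b) = (1, 2.7), because e^{1.7} > 5.47. The resulting rate is at least μ = c − 5.4/Δ. If c ≤ 5.4/Δ there is nothing to prove.

It also holds for (a,b) = (0.63, 2.83), because 2b/a < 9 < e^{2.2}. For large cΔ the resulting rate is c − 3.46/Δ − O(1/(cΔ²)). This proves both lower bounds in Theorem 2(a).

For Theorem 1(a), split each Y_v by independent marking, giving each route i through v a Poisson process of rate λ_i. Feasibility makes this possible. All these processes are independent, so the bound above applies to each route separately. The marks do not change Y. ∎

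## 4. Proof of Theorem 1(b) and of the throughput bounds

Here the routes share their slack. The proof is a delay-sequence argument, a method used for routing in leveled networks [10]. We may assume ε < 1.

**Reduction.** Split node v into ⌊C_v/C⌋ virtual nodes of equal rate, by independent marking. Split each route evenly over all choices of virtual nodes. The session remains layered and the rates remain feasible. So we may assume C ≤ C_v < 2C.

Multiply the rates by 1−ε, and let ρ_v denote the new loads. Put L = ln(2CΔ) and γ = 4L/Δ. Then ρ_v + γ ≤ C_v − 1/Δ. Since L > 1/2,

$$\frac{\gamma}{\rho_v+\gamma}-\frac{\gamma}{C_v}\ \ge\ \frac{\gamma}{\Delta C_v^2}\ \ge\ \frac{4L}{(2C\Delta)^2}\ >\ 2e^{-\gamma\delta}.$$

Rearranging gives

$$\kappa:=\max_v\frac{C_v}{C_v-\gamma}\Big(\frac{\rho_v}{\rho_v+\gamma}+2e^{-\gamma\delta}\Big)<1.\tag{3}$$

Take the levels ℓ(v) to be nonnegative, and translate Y_v by −ℓ(v)δ. Constraint (1) now says that a packet's epochs at adjacent nodes differ by at most δ.

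**The algorithm.** On each route i, generate *nominal times* τ_p by an independent Poisson process of rate (1−ε)λ_i on ℝ. Process the packets p with τ_p ∈ (0,T] in increasing order, as follows.

1. At each node v of the route, set z(p,v) = next_v(max{τ_p, z(p⁻,v)}). Here p⁻ is the last processed packet through v. If there is none, use τ_p alone.
2. While adjacent nodes v, v′ of the route satisfy z(p,v) < z(p,v′) − δ, reset z(p,v) = next_v(z(p,v′) − δ).

Step 2 terminates almost surely. Some interval of length δ/2 beyond the initial values contains a point of every schedule on the route, and the values never pass these points.

The output consists of disjoint packets that meet the deadlines. Also, every call of next_v has an argument at least as large as all earlier answers at v.

**Witnesses.** Trace the final value z(p,v) back through the assignments that caused it. This gives a sequence (p₀,v₀),…,(p_n,v_n) = (p,v) with two kinds of steps:

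- In a *queue step*, v_i = v_{i−1}, and p_{i−1} immediately precedes p_i among the packets through that node.
- In a *hop step*, p_i = p_{i−1}, and the two nodes are adjacent on that packet's route.

Call any sequence of this form a *witness*. For a witness, define s₀ = τ_{p₀} and t_i = next_{v_i}(s_i). Here s_i = t_{i−1} after a queue step, and s_i = t_{i−1} − δ after a hop step.

A witness is *fresh* if s_i ≥ t_l whenever l < i and v_l = v_i. The witness traced from the algorithm is fresh and has t_n = z(p,v).

Condition on the nominal times, and fix a witness with b hop steps. Freshness up to step i is determined by t₀,…,t_{i−1}. On that event, t_i − s_i is conditionally exponential with rate C_{v_i}. Since t_n = τ_{p₀} + Σ(t_i − s_i) − bδ, we get

$$\mathbb E\big[e^{\gamma(t_n-\tau_p)}\mathbf 1_{\rm fresh}\,\big|\,\text{nominal times}\big]\le e^{-\gamma\delta b}\,e^{-\gamma(\tau_p-\tau_{p_0})}\prod_{i=0}^n\frac{C_{v_i}}{C_{v_i}-\gamma}.$$

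Call the right side the *weight* of the witness.

Given a packet p at time τ_p, the earlier nominal times are still independent Poisson processes. Let G_n be the expected total weight of the n-step witnesses ending at (p,v), maximized over v and the route of p. We allow negative nominal times here, which only adds witnesses.

Read a witness backwards. A queue step at v crosses an exponential gap of rate ρ_v. The gap contributes the mean factor ρ_v/(ρ_v+γ), and the nominal processes before it are again independent Poisson processes. There are at most two possible hop steps, and each contributes e^{−γδ}. Including the factor C_v/(C_v−γ), we obtain G_n ≤ κG_{n−1}. By (3),

$$\mathbb E\,e^{\gamma(z(p,v)-\tau_p)}\le \frac{G_0}{1-\kappa}<\infty,$$

uniformly in T and τ_p.

By Markov's inequality, the expected number of processed packets that use an epoch after T is bounded independently of T. Discard them and undo the translation. The remaining packets lie in (0, T+δ max ℓ]. Block schemes with T → ∞ prove (b).

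**General α.** Toss a coin U independent of S. With probability α, use the scheme of (a) or (b), applied to a feasible vector of maximum sum. Otherwise carry that vector with all relays visible. Then

$$H(S|Y)\ge H(S|Y,U)\ge\alpha H(S).$$

Averaging the two throughputs completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

### Part (a)

For y ∈ ℝ^{h+1}, write y_{−1} = y_h − D. A tuple with y_j ∈ Y_j is a packet exactly when y_{j−1} ≤ y_j for j = 0,…,h. The constraints thus form a cycle. Almost surely, none of them ever holds with equality.

Write y > x if y_j > x_j for every j. The coordinatewise minimum of two packets is a packet. Hence, almost surely, for every x there is a least packet U(x) > x.

Put x⁰ = 0 and x^{k+1} = U(x^k). By induction, the k-th packet of any sorted disjoint family is at least x^k. So this greedy sequence is optimal, as in [3,5]. The largest number of disjoint packets in (0,T] is

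$$K(T)=\#\{k\ge1:x^k_h\le T\}.$$

We use three definitions.

- A tuple y is *tight* if y_j = next_j(y_{j−1}) for all j.
- It is an *x-solution* if y_j = next_j(max{x_j,y_{j−1}}) for all j.
- An x-solution is *anchored* if x_j > y_{j−1} for some j.

Every x-solution is a packet greater than x. The packet U(x) is an x-solution, since otherwise one of its coordinates could be lowered. Two x-solutions that share a coordinate are equal, because each coordinate determines the next one around the cycle.

We count tight packets in two ways.

*Step 1: tight packets have density f(D).* The gaps g_j = y_j − y_{j−1} sum to D. By the Mecke formula [14], the intensity of tight packets is

$$\int_{g_j>0,\ \sum g_j=D}\ \prod_{j=0}^hc_je^{-c_jg_j}\,dg_1\cdots dg_h=f(D).$$

By ergodicity, their number in (0,T] is (f(D)+o(1))T almost surely.

*Step 2: every tight packet y > 0 occurs in the greedy sequence.* Take the last k with x^k < y. Tightness makes y an x^k-solution. We have x^{k+1} ≤ y, and by the choice of k some coordinate agrees. Hence y = x^{k+1}.

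*Step 3: for k ≥ 1, the packet x^{k+1} is tight exactly when it is not anchored as an x^k-solution.* If it is not anchored, its defining equations are those of a tight packet. If it is anchored at j, then x^k_j is a point of Y_j strictly between x^{k+1}_{j−1} and x^{k+1}_j, so it is not tight.

*Step 4: for every fixed x, the packet U(x) is anchored with probability F(D).* Suppose an x-solution y is anchored at j. Then

$$y_j=\mathrm{next}_j(x_j)\le U(x)_j\le y_j,$$

so y = U(x). The probability we want is therefore the expected number of anchored x-solutions.

Put e_j(y) = y_j − max{x_j,y_{j−1}}. Then

$$\sum_je_j(y)=D-\sum_j(x_j-y_{j-1})_+ .$$

So being anchored is equivalent to Σe_j < D. Let Σ_D be the simplex {e : all e_j > 0, Σe_j < D}. By the Mecke formula, the expected number is

$$\int_{\{y:\ e(y)\in\Sigma_D\}}\ \prod_jc_j\exp(-c_je_j(y))\,dy.\tag{4}$$

Each e ∈ Σ_D has exactly one preimage y. To see this, start from a trial value y_{−1} = u and run the recursion y_j = max{x_j,y_{j−1}} + e_j. It gives

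$$y_h=\max\Big\{u+\sum_je_j,\ b\Big\},\qquad b=\max_j\,(x_j+e_j+\dots+e_h).$$

Since Σe_j < D, the closing condition y_h = u + D has the unique solution u = b − D.

The map y ↦ e is piecewise affine. On each piece of the domain of (4), its derivative is I − P. Here P is a cyclic shift matrix with at least one entry deleted, because y is anchored. Thus P is nilpotent and the Jacobian is 1. So (4) equals

$$\int_{\Sigma_D}\prod_jc_j\exp(-c_je_j)\,de=F(D).$$

*Step 5: conclusion.* Whether given packets y¹ < … < y^k are the first k greedy packets depends only on the sets Y_j ∩ (0,y^k_j]. By the Mecke formula, conditionally on x¹,…,x^k, the sets Y_j ∩ (x^k_j,∞) are therefore independent Poisson processes.

By Steps 3 and 4, the packets x², x³, … are tight independently, each with probability 1 − F(D). Steps 1 and 2 and the strong law now give

$$(1-F(D))\,K(T)/T\longrightarrow f(D)\quad\text{almost surely}.$$

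This proves (a). The convergence also holds in mean, since K(T) ≤ Y₀(0,T]. ∎

### Part (b)

Put G(A) = g(Σ_{i∈A}C_i), with G(∅) = 0. Merging the sources in A and applying (a) shows that each stated inequality is necessary.

For sufficiency, work in (0,T]. Consider the sets of source epochs that can be matched to distinct relay epochs within the deadline. They are the independent sets of a transversal matroid. Let K_A(T) be the rank of the set of all epochs of the sources in A. By (a), 𝔼K_A(T)/T → G(A). Hence G is nondecreasing and submodular.

Order the sources in any way, and let A_i be the set of the first i. Choose a basis of the epochs of A₁, extend it to a basis for A₂, and continue. The final set is matchable, and it contains K_{A_i}(T) − K_{A_{i−1}}(T) epochs of the i-th source. Block schemes therefore achieve the vector (G(A_i) − G(A_{i−1}))_i.

Edmonds' theorem on polymatroids [11] says that every nonnegative vector satisfying the stated inequalities is dominated by a convex combination of these k! vectors. Time sharing finishes the proof. ∎

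## 6. Proof of Theorem 4

**Converse.** A packet of delay b lies inside (s,s+θ] for a set of s of measure (θ−b)₊. So every disjoint family of packets with 0 < z₀ ≤ T satisfies

$$\sum_{\text{packets}}(\theta-\text{delay})\le\int_{-\theta}^TJ(s,s+\theta)\,ds=(m(\theta)+o(1))T.\tag{5}$$

The last equality holds almost surely, by ergodicity. Rate r and mean delay at most d thus force r(θ−d) ≤ m(θ).

**The bound (5) is asymptotically attained.** Let V_T be the maximum of its left side over disjoint families inside (0,T]. We claim that

$$V_T\ge\int_0^{T-\theta}J(s,s+\theta)\,ds.\tag{6}$$

Computing V_T is a minimum-cost flow problem with unit vertex capacities, so its linear relaxation has an integral optimum. By linear programming duality, there are weights w(p) ≥ 0 on the epochs, with total V_T, such that every increasing tuple in (0,T] satisfies

$$\sum_jw(z_j)\ge\theta-z_h+z_0 .$$

For an epoch p of node j, let φ(p) be the maximum of z₀ − Σ_{i<j}w(z_i) over increasing partial tuples (z₀,…,z_j = p) in (0,T]. Ignore epochs that no partial tuple reaches. Every full tuple satisfies

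$$\varphi(z_0)=z_0,\qquad\varphi(z_{j+1})\ge\varphi(z_j)-w(z_j),\qquad\varphi(z_h)-w(z_h)\le z_h-\theta .$$

Suppose the tuple lies in (s,s+θ], where 0 ≤ s ≤ T−θ. There is then a first j with φ(z_j) − w(z_j) ≤ s, and for this j we have φ(z_j) > s. So the tuple contains an epoch p with s ∈ [φ(p)−w(p), φ(p)).

Hence J(s,s+θ) is at most the number of such epochs. Integrating over s proves (6).

**Achievability.** Let 𝒦 be the convex set of pairs (r,u) obtained by time-shared block schemes, where r is the rate and u is the total delay per unit time. By (6),

$$\sup_{\mathcal K}(\theta r-u)\ge m(\theta).$$

Let r* be the supremum of r over 𝒦 subject to u ≤ dr. Blocks of length d/2 give a point with u < dr. By Lagrange duality there is therefore σ ≥ 0 with

$$r^*=\sup_{\mathcal K}\,\big(r-\sigma(u-dr)\big).$$

If σ > 0, take θ = d + 1/σ to get r* ≥ m(θ)/(θ−d). If σ = 0, then r* ≥ m(θ)/θ for every θ, and we let θ → ∞. In both cases r* is at least the stated infimum.

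**One relay.** LIFO is known to reduce delay when a few packets may be sacrificed [13]. Here it is exactly optimal.

Under LIFO, packets arriving after time s have priority over all earlier ones. So for every s ≥ 0, exactly J(s,s+θ) matched pairs lie in (s,s+θ]. Discarding packets when they reach age θ retains exactly the pairs of delay at most θ. This rule therefore attains (5) asymptotically.

The LIFO delay B of a packet is an M/M/1 busy period, possibly infinite. The rule has rate r_θ = c₀P(B ≤ θ) and mean delay d_θ = 𝔼[B | B ≤ θ]. We have just shown that

$$r_\theta(\theta-d_\theta)=m(\theta).$$

As θ grows, d_θ increases continuously from 0 to 𝔼[B | B < ∞] = 1/|c₀−c₁|. If d is below this limit, choose θ with d_θ = d. The converse shows that this rule is optimal. Otherwise, letting θ → ∞ gives the largest possible rate, min(c₀,c₁).

Finally, let c₀ = c₁ = C, and put x = Cθ and y = Cd. The quantity Q(x) = Cθ − m(θ) is the mean queue length at time θ. It equals the expected maximum up to time θ of a symmetric simple random walk with total jump rate 2C. Hence Q(x) ∼ 2√(x/π). The optimal lost fraction is

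$$\sup_{x>y}\frac{Q(x)-y}{x-y}.$$

As y → ∞, the numerator is positive only when x is at least of order y², and there x − y ∼ x. Since sup_x (a√x − y)/x = a²/(4y), the lost fraction is (1+o(1))/(πy). ∎

## 7. Proof of Theorem 2

**Part (a).** The lower bounds were proved in Section 3. For the upper bound, write m_h for m when all h+1 rates equal C.

If z satisfies (1), then (z_h, z_{h−1}+Δ, …, z₀+hΔ) is an increasing tuple for the schedules Y_h, Y_{h−1}+Δ, …, Y₀+hΔ. These schedules have the same joint law as the original ones. The delays of the two tuples sum to hΔ. Adding (5) for the two systems gives

$$r_h\,(\theta-h\delta)\le m_h(\theta).\tag{7}$$

We use Rost's theorem [12]; see also [9, Section 2.2]. Consider n rate-C exponential servers in tandem, with an infinite supply of customers at the first and the others initially empty. The departure time of customer ⌊yn⌋, divided by n, converges in probability to (1+√y)²/C.

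Invert this limit. The bound J(0,hτ) ≤ Y₀(0,hτ] gives uniform integrability, so

$$m_h(h\tau)/h\longrightarrow(\sqrt{C\tau}-1)_+^2 .$$

By (7), for every τ > δ,

$$r_\infty\le\frac{(\sqrt{C\tau}-1)_+^2}{\tau-\delta}.$$

If Cδ > 1, take τ = Cδ² to obtain r_∞ ≤ C − 1/δ = C − 2/Δ. If Cδ ≤ 1, let τ ↓ δ to obtain r_∞ = 0.

**Part (b).** The session has entropy h bits. Let Z be the number of layers in which both relays are covert.

The two schedules in any layer are almost surely different. A visible relay copies its predecessor's schedule, while a covert relay almost surely copies neither preceding schedule. So Y reveals which layers contain a visible relay, and it reveals the bits of those layers. Hence H(S|Y) ≤ 𝔼Z, and anonymity α forces 𝔼Z ≥ αh.

For fixed k, it follows that P(Z ≥ k) ≥ α − k/h. When Z ≥ k, each route has at least k covert relays, and so has rate at most r_k. Together with the coin-toss scheme of Section 4, this gives

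$$2C-2\alpha(C-r_h)\ \le\ R_h(\alpha)\ \le\ 2C-2(\alpha-k/h)(C-r_k).$$

Let h → ∞ and then k → ∞ to obtain the stated limit.

In the scheme of [1], the times at which data packets reach a covert relay are independent of that relay's schedule. Each packet therefore finds no epoch within its deadline with probability e^{−CΔ}. Put p = 1 − e^{−CΔ}. The throughput is then at most 2C·𝔼p^Z. By convexity,

$$p^Z\le1-\frac Zh(1-p^h).$$

Since 𝔼Z ≥ αh, the throughput is at most 2C(1 − α + αp^h). The same argument applies to every strategy in which no node uses information about downstream schedules. ∎

## 8. What remains open

We have not determined the exact loss on a long route. For large CΔ, we show only that Δ(C − r_∞) lies between 2 and 3.5. We also do not know whether the logarithm or the layering assumption can be removed from Theorem 1(b).
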